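\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem 4.2}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\title{Square-free abelian varieties over finite fields as pairs of ideals:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bergstr\"om, Karemaker and Marseglia
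that an isogeny class of abelian varieties over a finite field with commutative
endomorphism algebra is equivalent to a category of pairs of fractional ideals.
Galois descent cuts out of the rational Dieudonn\'e module a $\Q_p$-vector space
which can be treated like a rational Tate module. After choosing one generator
at each prime, the equivalence is given on all morphisms by a single formula.
Starting from a square-free characteristic polynomial of Frobenius, the proof
uses neither Tate's theorem on homomorphisms, nor the decomposition into simple
factors, nor computations at the places above $p$.
\end{abstract}

\section{Introduction}
A complex abelian variety can be studied through its period lattice, and one
would like an equally concrete substitute over a finite field. Up to isogeny,
the characteristic polynomial of Frobenius is such a substitute,
see~\cite{Tate66}. For the varieties themselves and the maps between them,
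Bergstr\"om, Karemaker and Marseglia~\cite{BKM} found one whenever the
endomorphism algebra is commutative: a pair of fractional ideals, one global and
one $p$-adic. The purpose of this article is to give a more elementary proof of
their theorem.

We first set up the notation. Let $X$ be an abelian variety of dimension $g$
over $\F_q$, where $q=p^a$, and let $\pi$ be its Frobenius endomorphism. We
assume that the characteristic polynomial $h$ of $\pi$ is square-free. By
\cite[Theorem~2(c)]{Tate66}, this holds exactly when
$\End^0(X)=\End(X)\otimes\Q$ is commutative, and the two forms of the hypothesis
are used interchangeably in~\cite{BKM}. All varieties, group schemes and
homomorphisms are over $\F_q$. We write $\cA_\pi$ for the full subcategory of
abelian varieties whose objects are isogenous to $X$.

\subsubsection*{Main contribution}
The algebra $E=\Q[\pi]\simeq\Q[x]/(h)$ is a product of number fields, it has
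dimension $2g$, and it contains the order $R=\Z[\pi,q/\pi]$. For $E$ and for
lattices in $E$, a subscript $\ell$ denotes the tensor product with $\Z_\ell$.
Lattices and fractional ideals always have full rank. Let $W$ be the ring of
Witt vectors of $\F_q$, let $L=W[1/p]$, and put
\[
  A=L\otimes_{\Q_p}E_p\ \supseteq\ W_R=W\otimes_{\Z_p}R_p .
\]
We regard $E\subseteq E_p\subseteq A$ as subrings; these inclusions are called
$i_p$ and $\Delta$ in~\cite{BKM}. The Frobenius automorphism $\sigma$ of $L$
acts on $A$ through the first factor. Let $F\colon A\to A$ be any additive map
satisfying
\begin{equation}\label{eq:F}
  F(\lambda b)=\lambda^\sigma F(b)\quad\text{and}\quad F^a(b)=\pi b
  \qquad(\lambda\in L,\ b\in A).
\end{equation}
A \emph{$W_R\{F,V\}$-ideal} is a fractional $W_R$-ideal which both $F$ and
$V=pF^{-1}$ map into itself.

An object of the category $\cC_\pi$ is a pair $(I,M)$ of a fractional $R$-ideal
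$I$ and a $W_R\{F,V\}$-ideal $M$ with $M\cap E_p=I_p$. The morphisms are
\[
  \Hom\bigl((I,M),(J,N)\bigr)
  =\{\alpha\in E:\alpha I\subseteq J,\ \alpha M\subseteq N\},
\]
composed by multiplication. We prove the following statement, which is
\cite[Theorem~5.2]{BKM}.

\begin{mainthm}
For every $F$ satisfying \eqref{eq:F}, the categories $\cC_\pi$ and $\cA_\pi$
are equivalent.
\end{mainthm}

As in~\cite{BKM}, the variety attached to $(I,M)$ has covariant Dieudonn\'e
module $M$ and Tate modules $I_\ell$ for $\ell\neq p$, see
Remark~\ref{rmk:modules}.

\subsubsection*{Simplicity of the proof}
We keep the idea, which \cite{BKM} takes from Waterhouse~\cite{Wat69}, of
representing the varieties isogenous to $X$ by lattices in the rational Tate and
Dieudonn\'e modules of $X$. Three parts of the original argument are removed.
\begin{enumerate}
\item \emph{The analysis at the places above $p$.}
In \cite[Subsections~4.1 and~4.2]{BKM}, the algebra $A$ is split into fields,
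and $\sigma$, $F$ and the maps commuting with $F$ are computed in the resulting
coordinates. We consider instead the solutions of the equation $\sF x=F(1)\,x$,
where $\sF$ is the Frobenius of the rational Dieudonn\'e module. They form a
$\Q_p$-vector space of dimension $2g$, to which the argument for $\ell\ne p$
applies. This also shows that $\sF$ can be matched with the \emph{prescribed}
operator $F$, a point left implicit in \cite[Theorem~4.9]{BKM}.
\item \emph{Tate's theorem.}
The proof in \cite{BKM} appeals to it to construct the functor, both on objects
and on morphisms. We only need that a homomorphism which kills the $n$-torsion
is divisible by $n$. Apart from the reformulation of the hypothesis recalled
above, Tate's theorem is not used at any prime.
\item \emph{The decomposition into simple factors.}
In \cite{BKM}, the functor is first constructed on isogenies, and the remaining
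homomorphisms are treated using the simple factors of~$X$. Here the single
formula~\eqref{eq:functor} defines the functor on all morphisms and shows that
it is fully faithful.
\end{enumerate}
The inputs that remain are the textbook facts (A)--(D) of
Subsection~\ref{sec:facts}. No result of~\cite{BKM} is used. We do not discuss
the algorithms of that paper, for which explicit coordinates on $A$ remain
useful.

\subsubsection*{Comparison with previous results}
Equivalences with categories of lattices were obtained by Deligne~\cite{Del69}
for ordinary abelian varieties, and by Centeleghe and Stix \cite{CS15,CS23}
first over prime fields and then in general. Recently,
Rybakov~\cite[Subsection~1.3]{Ryb26} proved an equivalence which also covers
non-commutative endomorphism algebras, and whose commutative case is closely
related to Theorem~\ref{thm:main}. His functor is built from homomorphisms to an
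auxiliary abelian variety with prescribed endomorphisms, and his tools include
Tate's theorem and Morita equivalence. Our argument is less general, but needs
none of these.

The individual ingredients of our proof are classical, and the contribution is
to show that they suffice. Lemma~\ref{lem:dictionary} is the usual dictionary
between isogenies and lattices, cf.~\cite{Wat69}, \cite[Section~2]{XY21} and
\cite{FHV26}, together with the injectivity statement of \cite[\S19]{Mum}; we
include its proof. Away from $p$, Proposition~\ref{prop:generators} is well
known, see for instance Poonen and Rybakov~\cite{PR21}. At $p$, it is an
argument in the style of Hilbert's Theorem~90, and its conclusion is a case of
the known fact that an isocrystal over $\F_q$ is determined by its linear
Frobenius, see \cite{QT26} and the references there.

\subsubsection*{Outline of the paper}
Section~\ref{sec:modules} lists the facts that we assume and relates isogenies
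to lattices. In Section~\ref{sec:generators} we identify the rational Tate and
Dieudonn\'e modules of $X$ with $E_\ell$ and $(A,F)$. The theorem is deduced in
Section~\ref{sec:equiv}.

\tableofcontents

\section{Tate and Dieudonn\'e modules}\label{sec:modules}
In this section we treat all primes together, so $\ell=p$ is allowed unless we
say otherwise. We use contravariant modules, and pass to dual varieties at the
very end.

\subsection{Standard facts}\label{sec:facts}
Put $B_\ell=\Z_\ell[t,t^{-1}]$ for $\ell\ne p$. Let $B_p$ be the Dieudonn\'e
ring, generated over $W$ by $\sF$ and $\sV$ with the relations
$\sF\sV=\sV\sF=p$, $\sF\lambda=\lambda^\sigma\sF$ and
$\lambda\sV=\sV\lambda^\sigma$.

\begin{enumerate}[(A)]
\item \emph{Abelian varieties} (\cite{Mum}, \cite[Chapter~1]{CCO14}).
The groups $\Hom(Y,Z)$ are free of finite rank. Multiplication by $n\geq1$ is an
isogeny, and isogenies become invertible in $\Hom^0=\Hom\otimes\Q$; their
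nonzero rational multiples are called quasi-isogenies. Every finite subgroup
scheme $K\subseteq Y$ is the kernel of an isogeny $Y\to Y/K$, and a homomorphism
which kills the kernel of an isogeny factors through that isogeny. The Frobenius
endomorphisms $\pi_Y$ commute with all homomorphisms, and $q/\pi_Y\in\End(Y)$.
Duality $Y\mapsto Y^\vee$ is a contravariant functor with
$Y^{\vee\vee}\simeq Y$ naturally, and $Y^\vee$ is isogenous to $Y$.

\item \emph{Finite group schemes} (\cite{Dem72}, \cite[Chapter~1]{Wat69},
\cite[Section~1.4]{CCO14}).
There is an anti-equivalence of abelian categories $H_\ell$ from finite
commutative group schemes of $\ell$-power order to $B_\ell$-modules of finite
cardinality. For $\ell\neq p$ it is
$G\mapsto\Hom(G(\overline{\F}_q),\Q/\Z)$, with $t$ induced by Frobenius, and
for $\ell=p$ it is the contravariant Dieudonn\'e module. We extend $H_\ell$ to
all finite commutative group schemes by taking $\ell$-primary parts. For an
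abelian variety $Y$, the module $H_\ell(Y)=\varprojlim H_\ell(Y[\ell^r])$ is
free of rank $2\dim Y$ over $\Z_\ell$ if $\ell\ne p$, and over $W$ if $\ell=p$.
The endomorphism $\pi_Y$ acts on it as $t$, respectively as $\sF^a$. Naturally
in $Y$, we have
\[
  H_\ell(Y)/nH_\ell(Y)=H_\ell(Y[n])\qquad(n\geq1).
\]

\item \emph{Galois descent} (\cite[Lemma~2.3.8]{GS06}).
If $\theta$ is a $\sigma$-semilinear endomorphism of an $L$-vector space $D$
with $\theta^a=1$, then the natural map
$L\otimes_{\Q_p}\{x\in D:\theta x=x\}\to D$ is bijective.

\item \emph{Gluing lattices} (\cite[Theorem~9.4.9, Lemma~9.5.3]{Voi21}).
The map $I\mapsto(I_\ell)_\ell$ is a bijection from $\Z$-lattices in $E$ to
families of $\Z_\ell$-lattices in the $E_\ell$ which equal $R_\ell$ for almost
all~$\ell$. One recovers $I$ as the set of $x\in E$ that lie in every $I_\ell$.
\end{enumerate}

\subsection{Isogenies and lattices}
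We write $H(Y)$ for the family $(H_\ell(Y))_\ell$, and read all operations and
inclusions between families prime by prime. An element $f\in\Hom^0(Y,Z)$ induces
$B_\ell$-linear maps $f^*\colon H_\ell(Z)[1/\ell]\to H_\ell(Y)[1/\ell]$.

\begin{df}
A \emph{lattice system} for $Y$ is a family $\Lambda$ of $B_\ell$-stable
$\Z_\ell$-lattices $\Lambda_\ell\subseteq H_\ell(Y)[1/\ell]$ such that
$\Lambda_\ell=H_\ell(Y)$ for almost all $\ell$.
\end{df}

\begin{lem}\label{lem:dictionary}
Let $Y$ and $Z$ be abelian varieties.
\begin{enumerate}[(i)]
\item An element $f\in\Hom^0(Y,Z)$ is a homomorphism if and only if
$f^*H(Z)\subseteq H(Y)$.
\item For every $\ell$, the algebra $\End(Y)\otimes\Q_\ell$ acts faithfully on
$H_\ell(Y)[1/\ell]$.
\item The lattice systems for $Y$ are exactly the families $\varphi^*H(Y')$,
where $\varphi\colon Y\to Y'$ is a quasi-isogeny.
\end{enumerate}
\end{lem}
\begin{proof}
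(i) Write $f=f_0/n$ with $f_0$ a homomorphism. The inclusion says that $f_0^*$
vanishes modulo~$n$. By (B) this means that $f_0$ kills $Y[n]$, and by (A) that
$f_0$ is divisible by $n$.

(ii) Put $S=\End(Y)$ and $S_\ell=S\otimes\Z_\ell$. By (i), the ring
$S/\ell S=S_\ell/\ell S_\ell$ acts faithfully on $H_\ell(Y)/\ell H_\ell(Y)$.
Any nonzero element of $S\otimes\Q_\ell$ can be scaled to lie in
$S_\ell\smallsetminus\ell S_\ell$, so it does not act as zero.

(iii) The family $\varphi^*H(Y')$ is a lattice system, since $m\varphi$ and
$m\varphi^{-1}$ are homomorphisms for some $m\geq1$. Conversely, let $\Lambda$
be a lattice system. We are free to multiply $\Lambda$ by a positive integer, so
we may assume that $nH(Y)\subseteq\Lambda\subseteq H(Y)$ for some $n\geq1$. By
(B), the quotient $H(Y)/\Lambda$ of $H(Y)/nH(Y)$ corresponds to a subgroup
scheme $K\subseteq Y[n]$. Let $\varphi\colon Y\to Y'=Y/K$ be the quotient map.
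Then $K$ is the kernel of $Y[n]\to Y'[n]$. As the $H_\ell$ turn kernels into
cokernels, we get
\[
  \Lambda=\varphi^*H(Y')+nH(Y).
\]
The first summand contains the second, because multiplication by $n$ factors
through $\varphi$.
\end{proof}

\section{Generators of Tate and Dieudonn\'e modules}\label{sec:generators}
In this section we return to $X$, and use that $h$ is square-free. Put
$D_\ell=H_\ell(X)[1/\ell]$. This is an $E_\ell$-module on which $\alpha\in E$
acts as $\alpha^*$. Moreover, $D_p$ is an $A$-module, and
$\sF(bx)=b^\sigma\sF(x)$ for $b\in A$ and $x\in D_p$.

\begin{prop}\label{prop:generators}
Let $F$ satisfy \eqref{eq:F}. Then:
\begin{enumerate}[(i)]
\item there is an $A$-linear isomorphism $A\to D_p$ which carries $F,V$ to
$\sF,\sV$;
\item there are $E_\ell$-linear isomorphisms $E_\ell\to D_\ell$ for $\ell\ne p$,
almost all of which carry $R_\ell$ onto $H_\ell(X)$;
\item $\End^0(X)=E$.
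\end{enumerate}
\end{prop}
\begin{proof}
Put $u=F(1)$. The map $F$ commutes with $F^a=\pi$, and $A=L[\pi]$, so
$F(b)=ub^\sigma$ for all $b\in A$. Hence
$uu^\sigma\cdots u^{\sigma^{a-1}}=F^a(1)=\pi$. It follows that $u$ is a unit,
and that on $D_p$ we have
\[
  (u^{-1}\sF)^a=\pi^{-1}\sF^a=1 .
\]
Define $E_\ell$-modules
\[
  U_p=\{x\in D_p:\sF x=ux\},\qquad U_\ell=D_\ell\quad(\ell\ne p).
\]
By (C) we have $L\otimes_{\Q_p}U_p=D_p$. So for \emph{every} prime $\ell$, the
module $U_\ell$ has dimension $2g$ over $\Q_\ell$, and it is faithful by
Lemma~\ref{lem:dictionary}.(ii). Since $E_\ell$ is a product of fields, we can
choose $v_\ell\in U_\ell$ with a nonzero component at each of these fields. Then
$b\mapsto bv_\ell$ is an injection $E_\ell\to U_\ell$, and it is bijective
because both sides have dimension $2g$.

(i) Extending scalars to $L$, we see that $b\mapsto bv_p$ is an isomorphism
$A\to D_p$. It satisfies $\sF(bv_p)=b^\sigma uv_p=F(b)v_p$, and so it also
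carries $V=pF^{-1}$ to $\sV=p\sF^{-1}$.

(ii) For almost all $\ell$, the order $R_\ell$ is maximal, hence a product of
discrete valuation rings. Its fractional ideals are then principal, so we can
take for $v_\ell$ a generator of $H_\ell(X)$.

(iii) Fix $\ell\ne p$. The algebra $\End(X)\otimes\Q_\ell$ acts faithfully on
$D_\ell\simeq E_\ell$, and it acts $E_\ell$-linearly because $\pi$ is central.
So its dimension is at most $2g=\dim_\Q E$.
\end{proof}

\begin{remark}
The theorem takes $F$ as given, but its existence does not require norm
computations either. The annihilator of $D_p$ in $A$ is $\sigma$-stable, since
$b^\sigma$ acts as $\sF b\sF^{-1}$. The idempotent generating it therefore lies
in $E_p$, and vanishes by Lemma~\ref{lem:dictionary}.(ii). Thus $D_p$ is a
faithful $A$-module of the same dimension as $A$. As above it is isomorphic to
$A$, and transporting $\sF$ to $A$ gives a map satisfying~\eqref{eq:F}.
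\end{remark}

\section{The equivalence of categories}\label{sec:equiv}
In this section we compare the objects of $\cC_\pi$ with lattice systems, and
conclude. We use Proposition~\ref{prop:generators} to identify $D_p$ with $A$,
and $D_\ell$ with $E_\ell$ for $\ell\ne p$. For an object $P=(I,M)$ of
$\cC_\pi$, let $\Lambda(P)$ be the family with component $M$ at $p$ and $I_\ell$
at each $\ell\ne p$.

\begin{lem}\label{lem:pairs}
The families $\Lambda(P)$ are exactly the $R$-stable lattice systems for $X$,
and
\[
  \Hom(P,Q)=\{\alpha\in E:\alpha\Lambda(P)\subseteq\Lambda(Q)\}.
\]
\end{lem}
\begin{proof}
For $\ell\neq p$ we have $\pi^{\pm1}\in R_\ell$. So, by
Proposition~\ref{prop:generators}, an $R$-stable lattice system is the same as a
$W_R\{F,V\}$-ideal $M$ together with fractional $R_\ell$-ideals $\Lambda_\ell$
for $\ell\ne p$, almost all equal to $R_\ell$. Now $M\cap E_p$ is compact, open
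and $R$-stable in $E_p$, so it is a fractional $R_p$-ideal. By (D), there is a
unique fractional $R$-ideal $I$ with $I_p=M\cap E_p$ and $I_\ell=\Lambda_\ell$
for $\ell\ne p$. This proves the first claim.

Let $P=(I,M)$ and $Q=(J,N)$. If $\alpha M\subseteq N$, then
$\alpha I_p\subseteq N\cap E_p=J_p$. In that case, (D) shows that
$\alpha I\subseteq J$ if and only if $\alpha I_\ell\subseteq J_\ell$ for all
$\ell\ne p$. This proves the second claim.
\end{proof}

\begin{thm}\label{thm:main}
For every $F$ satisfying \eqref{eq:F}, the categories $\cC_\pi$ and $\cA_\pi$
are equivalent.
\end{thm}
\begin{proof}
For each object $P$ of $\cC_\pi$, use Lemma~\ref{lem:dictionary}.(iii) to choose
a quasi-isogeny $\varphi_P\colon X\to X_P$ with $\varphi_P^*H(X_P)=\Lambda(P)$.
Since $\End^0(X)=E$, any two objects $P,Q$ give a bijection
\begin{equation}\label{eq:functor}
  E\longrightarrow\Hom^0(X_Q,X_P),\qquad
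  \alpha\longmapsto f_\alpha=\varphi_P\circ\alpha\circ\varphi_Q^{-1}.
\end{equation}
The isomorphism $\varphi_Q^*$ carries $f_\alpha^*H(X_P)$ to $\alpha\Lambda(P)$,
and $H(X_Q)$ to $\Lambda(Q)$. Hence, by Lemmas~\ref{lem:dictionary}.(i)
and~\ref{lem:pairs},
\[
  f_\alpha\in\Hom(X_Q,X_P)
  \iff\alpha\Lambda(P)\subseteq\Lambda(Q)
  \iff\alpha\in\Hom(P,Q).
\]
As $E$ is commutative, \eqref{eq:functor} therefore makes $P\mapsto X_P$ a fully
faithful contravariant functor from $\cC_\pi$ to $\cA_\pi$.

Let $Y$ be in $\cA_\pi$, and choose an isogeny $\varphi\colon X\to Y$. The
lattice system $\varphi^*H(Y)$ is $R$-stable, because $\varphi\pi=\pi_Y\varphi$
and both $\pi_Y$ and $q/\pi_Y$ lie in $\End(Y)$. By Lemma~\ref{lem:pairs} it
equals $\Lambda(P)$ for some~$P$. Then $f=\varphi\circ\varphi_P^{-1}$ satisfies
$f^*H(Y)=H(X_P)$, so $f$ and $f^{-1}$ are homomorphisms by
Lemma~\ref{lem:dictionary}.(i). Thus $Y\simeq X_P$, and our functor is an
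anti-equivalence.

Duality is an anti-equivalence from $\cA_\pi$ to itself by (A). So
$\Psi(P)=X_P^\vee$ and $\Psi(\alpha)=f_\alpha^\vee$ define an equivalence
$\Psi\colon\cC_\pi\to\cA_\pi$.
\end{proof}

\begin{remark}\label{rmk:modules}
Let $P=(I,M)$ and $Y=\Psi(P)$. The covariant Dieudonn\'e module of $Y$ is
$H_p(Y^\vee)=H_p(X_P)$. For $\ell\ne p$, once compatible roots of unity are
fixed, the Weil pairing identifies the Tate module $T_\ell(Y)$ with
$H_\ell(X_P)$. So $\varphi_P^*$ identifies these modules with $M$ and $I_\ell$,
naturally in $P$. The anti-equivalence $P\mapsto X_P$ sends $\pi$ to Frobenius,
and hence $\Psi$ sends $\pi$ to the Verschiebung $q/\pi_Y$. This agrees with the
normalization $F^a=\pi$ in \eqref{eq:F}, since on a covariant Dieudonn\'e module
it is $q/\pi_Y$ that induces $\sF^a$.
\end{remark}

\end{document}
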